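\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ric{\operatorname{Ric}}
\newcommand\gap{\operatorname{gap}}
\newcommand\Var{\operatorname{Var}}
\newcommand\id{\operatorname{id}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\vd{\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\op{\mathrm{op}}
\newcommand\FC{\mathscr{F}C_{0,T}^{\infty}}

\begin{document}

\title[Spectral gap on Riemannian path space via an energy identity]
{Spectral gap on Riemannian path space\\ via an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the Cheng--Thalmaier estimate for the
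  spectral gap of the Ornstein--Uhlenbeck operator on path space over a
  manifold with pinched Ricci curvature. The classical integration by
  parts formula reduces the problem to one inequality for a linear
  ordinary differential equation, and this inequality follows from an
  elementary energy identity. The result is a single explicit bound,
  valid for all signs of the curvature, which lies below both terms of
  the Cheng--Thalmaier estimate. It also improves the short-time
  asymptotics and extends to the log-Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect:1}

Let $(M,g)$ be a complete Riemannian manifold of dimension $d$, let $Z$
be a $C^1$ vector field on $M$, and put $L=\frac12(\Delta+Z)$. We regard
the Bakry--\'Emery curvature of $L$ as the field of endomorphisms
$\Ric^Z\xi=\Ric(\xi,\cdot)^\sharp-\nabla_\xi Z$. This article concerns
the spectral gap on the path space of the $L$-diffusion when, for two
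constants $k_1\leq k_2$,
\begin{equation}\label{pinch}
  k_1\leq\Ric^Z\leq k_2,\qquad\text{that is,}\qquad
  \Big\|\Ric^Z-\frac{k_1+k_2}{2}\id\Big\|_{\op}\leq\frac{k_2-k_1}{2}.
\end{equation}
For symmetric $\Ric^Z$, in particular when $Z$ is a gradient, this is
the usual inequality between quadratic forms. For the non-symmetric case
see Remark~\ref{rem-sym}.

We first recall some earlier work. Analysis on Riemannian path space
rests on the integration by parts formula of Bismut \cite{Bismut},
Driver \cite{D92} and Fang--Malliavin \cite{FM93}. Fang \cite{F94}
combined this formula with martingale representation to prove that a
spectral gap exists. Log-Sobolev inequalities followed in
\cite{AE,H97,CHL}. Naber \cite{Naber} showed that inequalities of this
kind characterize bounded Ricci curvature; see also \cite{HN}. Fang and
Wu \cite{FW} then estimated the gap explicitly in terms of a lower bound
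and a norm bound for $\Ric^Z$. Cheng and Thalmaier \cite{CT} added a
second estimate by centering the curvature at $(k_1+k_2)/2$, and Wu
\cite{Wu} carried the method of \cite{FW} over to manifolds with
boundary.

The proof in \cite{CT} starts from the Poincar\'e inequality for the
damped gradient. It makes three weighted comparisons between the damped,
a modified and the intrinsic gradient, and then maximizes the resulting
weight function over time, case by case and partly by appeal to
\cite{FW}. Our aim is to replace all of this by one deterministic
inequality, Proposition~\ref{prop-ode}. No auxiliary gradient, weight
function or optimization is needed.

Let us fix the setting. Let $B$ be a Brownian motion in $\R^d$ and
$(\mathscr F_t)$ its augmented natural filtration. Given $x\in M$, the
$L$-diffusion $X$ and its horizontal lift $u_t\colon\R^d\to T_{X_t}M$ to
the orthonormal frame bundle satisfy
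\[
  \vd X_t=u_t\circ\vd B_t+\tfrac12Z(X_t)\,\vd t,\qquad X_0=x.
\]
As in \cite{CT}, $X$ is taken to be non-explosive. For $T>0$, denote by
$\FC$ the set of cylindrical functionals $F=f(X_{t_1},\dots,X_{t_n})$
with $0<t_1<\dots<t_n\leq T$ and $f\in C_0^\infty(M^n)$. The intrinsic
gradient and its energy are
\[
  D_tF=\sum_{i=1}^n\mathbf 1_{\{t<t_i\}}\,u_tu_{t_i}^{-1}\,
  \nabla_if(X_{t_1},\dots,X_{t_n}),\qquad
  \mathcal E(F,F)=\E\int_0^T|D_tF|^2\,\vd t.
\]
The Ornstein--Uhlenbeck operator $\mathcal L$ is the generator of the
closure of $\mathcal E$. Thus $\gap(\mathcal L)^{-1}$ is the least
constant $A$ such that $\Var(F)\leq A\,\mathcal E(F,F)$ for all
$F\in\FC$.

For $K_1\in\R$ and $K_2\geq0$, the constant appearing in \cite{FW,CT} is
\begin{equation}\label{C-fun}
  C(T,K_1,K_2)=\begin{cases}
    1+\frac12K_2T+\frac18K_2^2T^2, & K_1=0,\\[1ex]
    (1+\beta)^2-\beta\sqrt{(2+\beta)\big(2+2\beta-\beta\e^{-K_1T/2}\big)}\;
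      \e^{-K_1T/4}, & K_1>0,\\[1ex]
    \frac12+\frac12\big(1+\beta(1-\e^{-K_1T/2})\big)^2, & K_1<0,
  \end{cases}
\end{equation}
with $\beta=K_2/K_1$. Writing $c^\pm=(\pm c)\vee0$, we introduce
\begin{equation}\label{G-fun}
  G=G(T,k_1,k_2):=1+\frac{(|k_1|\vee|k_2|)-k_1^+}{4}
  \int_0^T\e^{-k_1t/2}\,\vd t.
\end{equation}

\begin{theorem}\label{th1}
  Assume \eqref{pinch}. Then $\gap(\mathcal L)^{-1}\leq G^2$ for every
  $T>0$, and consequently
  \begin{equation}\label{main}
    \gap(\mathcal L)^{-1}\leq C(T,k_1,|k_1|\vee|k_2|)\wedge
    \Big[C\Big(T,k_1,\frac{k_2-k_1}{2}\Big)\,
    C\Big(T,\frac{k_1+k_2}{2},\frac{|k_1+k_2|}{2}\Big)\Big].
  \end{equation}
\end{theorem}

Estimate \eqref{main} is the main result of Cheng and Thalmaier
\cite[Theorem~1.1]{CT}, and its first term goes back to Fang and Wu
\cite{FW}. We have not found the bound $G^2$ in the literature.

\begin{remark}
  Two special cases show the gain. If $\Ric^Z=k\id$ with $k\geq0$, as
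  for Brownian motion on a sphere, then $\gap(\mathcal L)\geq1$ for all
  $T$. If $\|\Ric^Z\|_{\op}\leq k$, then
  $\gap(\mathcal L)^{-1}\leq\frac14(1+\e^{kT/2})^2$, whereas
  \eqref{main} gives $\frac12(1+\e^{kT})$.
\end{remark}

The short-time behaviour can be read off from \eqref{G-fun}.

\begin{theorem}\label{th2}
  Assume \eqref{pinch}. As $T\to0$,
  \begin{enumerate}[\rm(i)]
  \item for $k_1\geq0$,
    \[\gap(\mathcal L)^{-1}\leq1+\frac{k_2-k_1}{2}T
      +\frac{(k_2-k_1)(k_2-3k_1)}{16}T^2+{\rm O}(T^3);\]
  \item for $k_1<0\leq k_1+k_2$,
    \[\gap(\mathcal L)^{-1}\leq1+\frac{k_2}{2}T
      +\frac{k_2(k_2-2k_1)}{16}T^2+{\rm O}(T^3);\]
  \item for $k_1+k_2<0$,
    \[\gap(\mathcal L)^{-1}\leq1-\frac{k_1}{2}T
      +\frac{3k_1^2}{16}T^2+{\rm O}(T^3).\]
  \end{enumerate}
\end{theorem}

These bounds imply the short-time estimates of \cite{CT}. For $k_1>0$
the coefficient of $T$ drops from $k_2/2$ to $(k_2-k_1)/2$. Otherwise
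that coefficient is unchanged, and the coefficient of $T^2$ drops by
$(2k_1^2+k_1k_2+2k_2^2)/48$ when $k_1\leq0\leq k_1+k_2$, and by
$(k_1^2+k_2^2)/32$ when $k_1+k_2<0$.

\begin{remark}\label{rem-sym}
  The norm inequality in \eqref{pinch} is the form in which the
  hypothesis is used in the proof in \cite{CT}. For non-symmetric
  $\Ric^Z$, a bound on the quadratic form alone does not imply
  \eqref{main}. Indeed, take $M=\R^2$, $X_0=0$ and $Z(z)=2Jz$, where $J$
  is the rotation by $\pi/2$. The quadratic form of $\Ric^Z$ vanishes,
  and for $k_1=k_2=0$ the right-hand side of \eqref{main} is $1$. But
  $X_t=\int_0^t\e^{(t-s)J}\vd B_s$, so for $0<s<t\leq T\wedge\pi$ the
  functional $F=X_s^1+X_t^2$, which lies in the domain of $\mathcal E$
  by truncation, satisfies
  \[\Var(F)=s+t+2s\sin(t-s)>s+t=\mathcal E(F,F).\]
\end{remark}

The paper is organized as follows. Section~\ref{Sect:2} contains the
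proofs of Theorems~\ref{th1} and~\ref{th2}. In Section~\ref{Sect:3},
which is not needed for these theorems, we obtain the corresponding
log-Sobolev inequality. The evolving manifolds also studied in \cite{CT}
are not treated here.

\section{Proofs of main results}\label{Sect:2}

Throughout we use the notation
\[
  a=\frac{k_1}{2},\quad b=\frac{|k_1|\vee|k_2|}{2},\quad
  m=\frac{k_1+k_2}{4},\quad r=\frac{k_2-k_1}{4},\quad
  \psi(c)=\int_0^T\e^{-ct}\,\vd t.
\]
Then
\begin{equation}\label{relations}
  a=m-r,\qquad b=|m|+r\geq|a|,\qquad a+b=2m^+,\qquad
  G=1+\tfrac12(b-a^+)\,\psi(a).
\end{equation}
We write $\|\cdot\|$ for the norm in $L^2([0,T])$, and $\HH$ for the
space of absolutely continuous $h\colon[0,T]\to\R^d$ with $h_0=0$ and
$\|\dot h\|<\infty$. By \eqref{pinch}, the matrices
$R_t=\frac12u_t^{-1}\Ric^Z_{X_t}u_t$ satisfy
\begin{equation}\label{R-bound}
  \|R_t-m\id\|_{\op}\leq r,\qquad t\in[0,T].
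\end{equation}

The only result on path space that we quote is the classical integration
by parts formula \cite{Bismut,D92,FM93}: \emph{if $\Ric^Z$ is bounded,
$F\in\FC$, and $h$ is an adapted process with paths in $\HH$ and
$\E\|\dot h\|^2<\infty$, then}
\begin{equation}\label{ibp}
  \E\Big[F\int_0^T\langle\dot h_t+R_th_t,\vd B_t\rangle\Big]
  =\E\int_0^T\langle D_tF,u_t\dot h_t\rangle\,\vd t.
\end{equation}
For complete manifolds and diffusions with drift, see
\cite[Chapter~4]{Wbook} and \cite[Section~2]{FW}, where it is expressed
through the damped gradient. This formula also underlies the damped
Poincar\'e inequality which \cite{CT} takes as known.

\begin{theorem}\label{th-poincare}
  Assume \eqref{pinch}. Then $\Var(F)\leq G^2\,\mathcal E(F,F)$ for all
  $F\in\FC$.
\end{theorem}

The curvature bounds enter through the following deterministic estimate.

\begin{proposition}\label{prop-ode}
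  Let $(R_t)_{t\in[0,T]}$ be any measurable family of $d\times d$
  matrices satisfying \eqref{R-bound}. Then
  \[
    \|\dot h\|\leq G\,\|\dot h+Rh\|,\qquad h\in\HH.
  \]
\end{proposition}

\begin{proof}
  Let $f$ be absolutely continuous, scalar or vector valued, with
  $f_0=0$ and $\|\dot f\|<\infty$. Since
  $2\langle f,\dot f\rangle=\frac{\vd}{\vd t}|f|^2$, we have the energy
  identity
  \begin{equation}\label{energy}
    \|\dot f+cf\|^2=\|\dot f\|^2+c\,|f_T|^2+c^2\|f\|^2,\qquad c\in\R.
  \end{equation}

  (a) We first pass to a scalar function. Put $v=\dot h+Rh$ and
  \[
    y_t=\int_0^t\e^{-a(t-s)}|v_s|\,\vd s,\qquad\text{so that}\qquad
    \dot y+ay=|v|.
  \]
  By \eqref{R-bound}, $\langle R_t\xi,\xi\rangle\geq a|\xi|^2$. Hence
  $\frac{\vd}{\vd t}|h|\leq|v|-a|h|$ almost everywhere, which gives
  $|h|\leq y$. Moreover $\|R_t-m^+\id\|_{\op}\leq r+m^+-m=m^+-a$, so
  \[
    |\dot h+m^+h|\leq|v|+(m^+-a)\,y=\dot y+m^+y.
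  \]
  Applying \eqref{energy} to $h$ with $c=m^+\geq0$, we get
  \begin{equation}\label{scalar}
    \|\dot h\|\leq\|\dot h+m^+h\|\leq\|\dot y+m^+y\|.
  \end{equation}

  (b) Since $2m^+=a+b$, we may split
  \begin{equation}\label{split}
    2(\dot y+m^+y)=|v|+(\dot y+|a|y)+(b-|a|)\,y.
  \end{equation}
  Young's convolution inequality gives $\|y\|\leq\psi(a)\|v\|$. The
  middle term satisfies
  \begin{equation}\label{reflect}
    \big\|\dot y+|a|y\big\|\leq\big(1+a^-\psi(a)\big)\|v\|.
  \end{equation}
  For $a\geq0$ this is an equality. For $a<0$, compare \eqref{energy}
  for $c=|a|$ and for $c=a$, and use the Cauchy--Schwarz bound
  $y_T^2\leq\psi(2a)\|v\|^2$. This yields
  \[
    \big\|\dot y+|a|y\big\|^2=\|v\|^2+2|a|\,y_T^2\leq\e^{2|a|T}\|v\|^2,
  \]
  which is \eqref{reflect} because $\e^{|a|T}=1+|a|\psi(a)$. Now
  \eqref{scalar}, \eqref{split} and the triangle inequality give
  \[
    2\|\dot h\|\leq\big(2+(a^-+b-|a|)\,\psi(a)\big)\|v\|=2G\,\|v\|.\qedhere
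  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-poincare}]
  We use martingale representation, as in Fang \cite{F94}. Write
  $F=\E F+\int_0^T\langle v_t,\vd B_t\rangle$ with $v$ predictable and
  $\E\|v\|^2=\Var(F)$. Solve the linear equation $\dot h+Rh=v$, $h_0=0$,
  path by path. Then $h$ is adapted, and $\|\dot h\|\leq G\|v\|$ by
  Proposition~\ref{prop-ode}. Thus \eqref{ibp} applies, and by the
  Cauchy--Schwarz inequality
  \[
    \Var(F)=\E\Big[F\int_0^T\langle v_t,\vd B_t\rangle\Big]
    =\E\int_0^T\langle D_tF,u_t\dot h_t\rangle\,\vd t
    \leq G\,\mathcal E(F,F)^{1/2}\Var(F)^{1/2}.\qedhere
  \]
\end{proof}

It remains to compare two explicit constants.

\begin{proposition}\label{prop-compare}
  For all $T>0$ and $k_1\leq k_2$, the right-hand side of \eqref{main}
  is at least $G^2$.
\end{proposition}

\begin{proof}
  For $K_2\geq0$ we have
  \begin{equation}\label{C-lower}
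    C(T,K_1,K_2)\geq\frac12+\frac12
    \Big(1+\frac{K_2}{2}\,\psi\Big(\frac{K_1}{2}\Big)\Big)^2.
  \end{equation}
  For $K_1\leq0$ this is an equality, by \eqref{C-fun}. For $K_1>0$, put
  $\theta=\e^{-K_1T/2}$. The inequality between the arithmetic and
  geometric means gives
  \[
    C(T,K_1,K_2)\geq(1+\beta)^2
    -\frac\beta2\big[(2+\beta)+\theta(2+2\beta-\beta\theta)\big]
    =\frac12+\frac12\big(1+\beta(1-\theta)\big)^2,
  \]
  which is \eqref{C-lower}.

  Set $P=1+b\psi(a)$, $p=1+r\psi(a)$ and $q=1+|m|\psi(m)$. Integrating
  the identity
  $\e^{-at}=\e^{-mt}+r\int_0^t\e^{-as}\e^{-m(t-s)}\,\vd s$ over $[0,T]$
  shows that $\psi(a)\leq\psi(m)+r\psi(a)\psi(m)=p\,\psi(m)$. Hence
  $P=p+|m|\psi(a)\leq pq$. Since $2G\leq1+P$ by \eqref{relations}, the
  Cauchy--Schwarz inequality in $\R^2$ gives
  \[
    G^2\leq\Big(\frac{1+P}{2}\Big)^2\leq\frac{1+P^2}{2}
    \qquad\text{and}\qquad
    G^2\leq\Big(\frac{1+pq}{2}\Big)^2\leq
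    \frac{1+p^2}{2}\cdot\frac{1+q^2}{2}.
  \]
  By \eqref{C-lower}, the two right-hand sides are at most $C(T,2a,2b)$
  and $C(T,2a,2r)\,C(T,2m,2|m|)$ respectively. These are the two terms
  in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
  Combine Theorem~\ref{th-poincare} with Proposition~\ref{prop-compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
  Write $G=1+\lambda\psi(a)$, where $4\lambda$ equals $k_2-k_1$, $k_2$
  and $-k_1$ in the cases (i), (ii) and (iii) respectively. Since
  $\psi(a)=T-k_1T^2/4+{\rm O}(T^3)$, we have
  \[
    G^2=1+2\lambda T+\lambda\Big(\lambda-\frac{k_1}{2}\Big)T^2
    +{\rm O}(T^3),
  \]
  and the claim follows from Theorem~\ref{th1}.
\end{proof}

\section{Extension to the log-Sobolev inequality}\label{Sect:3}

Proposition~\ref{prop-ode} holds path by path, so it can also be
inserted into the martingale argument of Capitaine, Hsu and Ledoux
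\cite{CHL}.

\begin{theorem}
  Assume \eqref{pinch}. Then, for all $F\in\FC$,
  \[
    \E[F^2\log F^2]-\E[F^2]\log\E[F^2]\leq2G^2\,\mathcal E(F,F).
  \]
\end{theorem}

\begin{proof}
  Fix $\varepsilon>0$ and put $\Phi=F^2+\varepsilon$. The martingale
  $N_t=\E[\Phi\,|\,\mathscr F_t]$ is bounded and at least $\varepsilon$.
  Hence $\vd N_t=N_t\langle v_t,\vd B_t\rangle$ for a predictable $v$
  with $\E\|v\|^2<\infty$. Let
  \[
    I:=\E\int_0^TN_t|v_t|^2\,\vd t=\E\big[\Phi\|v\|^2\big]
    =\E\Big[\Phi\int_0^T\langle v_t,\vd B_t\rangle\Big]<\infty.
  \]
  It\^o's formula gives $\E[\Phi\log\Phi]-\E[\Phi]\log\E[\Phi]=I/2$.
  Solve $\dot h+Rh=v$, $h_0=0$, and apply \eqref{ibp} to $F^2$. The
  constant $\varepsilon$ contributes nothing, since the stochastic
  integral has mean zero. By Proposition~\ref{prop-ode},
  $F^2\|\dot h\|^2\leq G^2\Phi\|v\|^2$, and therefore
  \[
    I=2\,\E\int_0^T\langle D_tF,F\,u_t\dot h_t\rangle\,\vd t
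    \leq2G\,\mathcal E(F,F)^{1/2}I^{1/2}.
  \]
  Thus $I/2\leq2G^2\,\mathcal E(F,F)$, and we let $\varepsilon\to0$.
\end{proof}

\end{document}
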